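\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Periodic structure in the zeros of the zeta-function]{Periodic structure in the zeros of the Riemann zeta-function beyond Montgomery's range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{The Riemann zeta-function, Vertical distribution of zeros, Exponential sums over primes}
\subjclass{Primary 11M26; Secondary 11L20, 11L07}

\begin{document}

\begin{abstract}
The study of gaps between zeros of $\zeta$ is obstructed by the possibility that the normalized zeros favour a lattice. Montgomery's theorem concerns frequencies below $1$, and the Alternative Hypothesis concerns the frequency $2$. We prove unconditionally that the Weyl sums of the normalized zeros have a power saving at every frequency in $(1,5/3)$. The range previously known was $(1,6/5)$. This follows from the estimate $\sum_{n\le X}\Lambda(n)e(cn^{\theta})\ll X^{(1+\theta)/2-\delta}$ for $c\neq0$ and $3/5<\theta<1$, which is stronger than the bound given directly by the Riemann Hypothesis.
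\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Write the nontrivial zeros of the Riemann zeta-function as $\rho=\beta+i\gamma=\frac12+i\tau_\rho$, so that $\tau_\rho=\gamma$ when $\rho$ is on the critical line. Let $0<\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates, repeated according to multiplicity, and let $N(T)$ count those up to $T$. The Riemann--Siegel function
\begin{equation}\label{theta}
\vartheta(t)=\frac t2\log\frac{t}{2\pi e}-\frac\pi8+O\Big(\frac1{|t|}\Big)
\end{equation}
is holomorphic for $\operatorname{Re}t>0$, and $N(T)=\vartheta(T)/\pi+O(\log T)$. The normalized zeros $x_n=\vartheta(\gamma_n)/\pi$ therefore have mean spacing $1$. Their extreme $r$-gaps are measured by
\[
\lambda_r=\limsup_{n\to\infty}\frac{x_{n+r}-x_n}{r}
\quad\text{and}\quad
\mu_r=\liminf_{n\to\infty}\frac{x_{n+r}-x_n}{r}.
\]
One expects $\lambda_r=\infty$ and $\mu_r=0$. Selberg announced that $\lambda_r-1$ and $1-\mu_r$ are $\gg r^{-2/3}$, and $\gg r^{-1/2}$ under the Riemann Hypothesis. The first statement was proved by Inoue \cite{In} from a theorem of Tsang \cite{Ts}, and the second by Conrey and Turnage-Butterbaugh \cite{CTB}; see also \cite{IKT}. For $r=1$, Bondarenko and Heap \cite{BH} and Durkan and Pearce-Crump \cite{DPC} have reached $\mu_1\le1/2$.

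Those arguments use mean values of Dirichlet polynomials of length less than $T$ at height $T$. For the sequence $(x_n)$ this is information at frequencies below $1$, as in the theorems of Montgomery \cite{Mo} and of Rudnick and Sarnak \cite{RS}. Such information does not exclude periodic structure at higher frequencies. It is even consistent with the Alternative Hypothesis, under which nearby zeros lie on a translate of $\frac12\ZZ$ \cite{LR}.

This paper is about the frequencies between $1$ and $2$. A bias of $(x_n)$ towards a lattice of spacing $1/\kappa$ is measured by
\[
W_\kappa(T)=\sum_{0<\gamma\le T}\exp\big(2i\kappa\,\vartheta(\tau_\rho)\big).
\]
Under the Riemann Hypothesis this is the Weyl sum $\sum e(\kappa x_n)$, where $e(x)=e^{2\pi ix}$. Sums of this kind go back to Hardy and Littlewood \cite{HL}. It is expected that $W_\kappa(T)=o(N(T))$ for every $\kappa>0$. For integers $\kappa$ this corresponds to Odlyzko's conjecture that $(x_n)$ is uniformly distributed modulo $1$. Arias de Reyna \cite{Ar} proved the relation for $0<\kappa<6/5$, and I know of no larger range in the literature. The main result is as follows.

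\begin{theorem}\label{Tzeros}
Let $0<\kappa<5/3$ and $\kappa\ne1$. There is $\delta=\delta(\kappa)>0$ such that
\[
W_\kappa(T)\ll T^{1-\delta}.
\]
Moreover $W_1(T)\ll T$. In particular $W_\kappa(T)=o(N(T))$ for all $0<\kappa<5/3$.
\end{theorem}

No hypothesis is assumed. The sum $W_\kappa(T)$ is governed by the primes of size $T^\kappa$, and Theorem \ref{Tzeros} is deduced from the next estimate.

\begin{theorem}\label{Tprimes}
Let $\kappa>1$ be a fixed non-integer and let $\eta>0$. There is $\delta=\delta(\kappa,\eta)>0$ such that
\[
\sum_{X<n\le X'}\Lambda(n)\,e\big(T(n/X)^{1/\kappa}\big)\ll (XT)^{1/2}X^{-\delta}
\]
uniformly for $2\le X\le X'\le2X$ and $T\ge X^{3/5+\eta}$.
\end{theorem}

Assuming the Riemann Hypothesis and estimating the explicit formula term by term gives only $(XT)^{1/2}\log X$. The problem of improving on this for the phase $2\sqrt n$ was raised by Iwaniec, Luo and Sarnak \cite{ILS} in connection with their Hypothesis S. Theorem \ref{Tprimes} gives such an improvement for the phases $cn^\theta$ with $3/5<\theta<1$.

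The same barrier appears in the bilinear approach. The large sieve bounds the norm of an $M\times N$ matrix with entries $e(Tg(m/M,n/N))$ by $T^{1/2}$ when $M,N\le T$; see \cite{FI,RoS} for the methods based on this. Cauchy's inequality followed by the second derivative test does better only if $M$ or $N$ is below $T^{1/2}$. We need a saving whenever $M,N\le T^{1-\eps}$, and we get it by iterating van der Corput's two processes on the matrix itself. A similar alternation of periodicity and stationary phase was used by Kaczorowski and Perelli \cite{KP} to show that no element of the Selberg class has degree in $(1,2)$. To pass $\kappa=3/2$ we must also treat a product of two smooth variables of total length exactly $T$. There we average over changes of variable in $\mathrm{SL}_2(\ZZ)$, using overlapping Farey arcs in the spirit of Jutila \cite{Ju}.

These results fall short of the frequency $2$, and they do not improve the known bounds for $\lambda_r$ or $\mu_r$. Section \ref{Scond} gives their consequences for the ordinates under the Riemann Hypothesis, and Section \ref{Sconc} explains where the method stops.

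\section{\textbf{Proof of Theorem \ref{Tzeros}}}

Besides Theorem \ref{Tprimes}, the proof needs one standard integral. For $\lambda\ne0$ and $z>0$ put
\[
E_\lambda(z)=e(\lambda z^{1/\lambda}).
\]

\begin{lemma}\label{Lint}
Fix $\kappa>0$. Let $T_1\le T_2$ both be $\asymp T$, let $z>0$, and put $t_z=2\pi z^{1/\kappa}$. Then
\[
\int_{T_1}^{T_2}\Big(\frac{t}{2\pi e}\Big)^{i\kappa t}z^{-it}\,dt
=e(\tfrac18)\Big(\frac{2\pi t_z}{\kappa}\Big)^{1/2}\,\overline{E_\kappa(z)}\,\mathbf 1_{T_1<t_z\le T_2}+O(\mathcal R(z)),
\]
where $\mathcal R(z)=1+\sum_{j=1,2}\min\big(T^{1/2},|\log(t_z/T_j)|^{-1}\big)$.
\end{lemma}

Indeed the phase is $\kappa t\log(t/et_z)$, with derivative $\kappa\log(t/t_z)$, and \cite[Lemmas 3.1, 3.2 and 3.4]{GK} apply. If $(CX)^{1/\kappa}\asymp T$, then
\begin{equation}\label{Rsum}
\sum_{n\asymp X}\mathcal R(Cn)\ll X\log 2X+T^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tzeros}]
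Put $X=T^\kappa$ and $G(s)=\exp\big(2i\kappa\vartheta(-i(s-\frac12))\big)$. By \eqref{theta}, for $-1\le\sigma\le2$ and large $t$,
\begin{equation}\label{G}
G(\sigma+it)=e^{-\pi i\kappa/4}\Big(\frac t{2\pi}\Big)^{\kappa(\sigma-1/2)}\Big(\frac t{2\pi e}\Big)^{i\kappa t}\big(1+O(1/t)\big).
\end{equation}
Choose $T_1\in[T,T+1]$ and $T_2\in[2T,2T+1]$ such that $\zeta'/\zeta(\sigma+iT_j)\ll\log^2T$ for $-1\le\sigma\le2$. Replacing $T,2T$ by $T_1,T_2$ changes $W_\kappa(2T)-W_\kappa(T)$ by $O(X^{1/2}\log T)$.

Let $c=1+1/\log T$ and integrate $G\zeta'/\zeta$ around $[-1,c]\times[T_1,T_2]$. The horizontal sides contribute $O(X^{1/2}\log^2T)$, and the left side $O(T^{1-3\kappa/2}\log T)$. On the right side the error term of \eqref{G} contributes $O(X^{1/2}\log T)$. In the main term we remove the monotone factor $(t/2\pi)^{\kappa(c-1/2)}\ll X^{1/2}$ by partial integration, expand $\zeta'/\zeta$, and apply Lemma \ref{Lint}. By \eqref{Rsum},
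\[
\sum_n\Lambda(n)n^{-c}\mathcal R(n)\ll\log^2T+T^{1/2}X^{-1}\log T.
\]
Partial summation now gives
\begin{multline*}
W_\kappa(2T)-W_\kappa(T)\ll\Big(\frac TX\Big)^{1/2}\max_I\Big|\sum_{n\in I}\Lambda(n)E_\kappa(n)\Big|\\
+\big(X^{1/2}+T^{1/2}+T^{1-3\kappa/2}\big)\log^2T,
\end{multline*}
where $I$ runs over intervals on which $n\asymp X$. If $\kappa\le1$, Chebyshev's bound shows that the first term is $O(T^{(1+\kappa)/2})$. If $1<\kappa<5/3$, then $1/\kappa>3/5$, and Theorem \ref{Tprimes} shows that it is $O(TX^{-\delta})$. A dyadic summation completes the proof.
\end{proof}

\section{\textbf{Proof of Theorem \ref{Tprimes}}}

We argue along a sequence $T\to\infty$, passing to subsequences when convenient. Everything that is not called fixed may depend on $T$. We write $A\lesssim B$ for $|A|\le T^{o(1)}B$, and $A\approx B$ for $A\lesssim B\lesssim A$. A quantity is \emph{negligible} if it is $O(T^{-C})$ for every fixed $C$.

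A smooth function is \emph{tame} on a set if it and each of its partial derivatives is $\lesssim1$ there. \emph{Near} a set means on its $\varrho$-neighbourhood for some $\varrho\gtrsim1$. If a function is tame near a set and its modulus is $\gtrsim1$ on the set, then its modulus is $\gtrsim 1$ near the set. An \emph{amplitude} is a tame function on $\RR^d$ supported in a ball of radius $\lesssim1$ about the origin. For any $\varrho\gtrsim1$, an amplitude is a sum of $\lesssim1$ amplitudes supported in cubes of side $\varrho$. Estimates proved for all sequences are uniform in auxiliary parameters, since one may select the worst parameter for each $T$. The norm of a sequence is its $\ell^2$-norm, and that of a matrix is its operator norm.

The first two lemmas are standard.

\begin{lemma}\label{Lsp}
Let $Y\ge T^c$ with $c>0$ fixed. Let $b(z,w)$ be an amplitude on $\RR^d\times\RR$, and let $\phi$ be real and tame near $\supp b$, with $|\phi_{ww}|\gtrsim1$ there. Up to a negligible error, $\int b(z,w)e(Y\phi(z,w))\,dw$ is a sum of $\lesssim1$ terms
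\[
Y^{-1/2}a(z)\,e\big(Y\phi(z,w(z))\big).
\]
Here $a$ is an amplitude, and $w(z)$ is a tame solution of $\phi_w=0$ near $\supp a$. The graph of $w(z)$ may be taken within any prescribed distance $\gtrsim1$ of $\supp b$.
\end{lemma}

\begin{proof}
We may suppose that $b$ is supported in a cube of sufficiently small side $\varrho\gtrsim1$. If $|\phi_w|\ge\varrho$ on the cube, repeated integration by parts shows that the integral is negligible. Otherwise the implicit function theorem provides $w(z)$, and a tame change of variable gives $\phi(z,w)-\phi(z,w(z))=\pm u^2/2$. With $b_1(z,u)$ the new amplitude and $\widehat b_1$ its Fourier transform in $u$,
\[
\int b_1(z,u)e(\pm Yu^2/2)\,du=e(\pm\tfrac18)Y^{-1/2}\int\widehat b_1(z,v)e(\mp v^2/2Y)\,dv .
\]
The last integral is an amplitude in $z$. We note also that it equals $b_1(z,0)+O(T^{o(1)}/Y)$.
\end{proof}

\begin{lemma}\label{LB}
Fix $\lambda>0$ with $\lambda\ne1$. Let $w$ be an amplitude supported in a fixed compact subset of $(0,\infty)$. Let $1\le N\le T^2$ and $(zN)^{1/\lambda}\asymp T$. Then
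\[
\sum_n\frac{w(n/N)}{\sqrt n}E_\lambda(zn)
=c_\lambda\sum_{l\ge1}\frac1{\sqrt l}\,w\Big(\frac{(z/l)^{1/(\lambda-1)}}{lN}\Big)E_{\lambda-1}(z/l)+O\Big(\frac{T^{o(1)}}{\sqrt{NT}}\Big),
\]
where $c_\lambda$ is a constant. Only $l\asymp T/N$ occur on the right.
\end{lemma}

\begin{proof}
Apply Poisson summation. The frequencies $l$ outside a range $l\asymp T/N$ are negligible in total. The phase $\lambda(zy)^{1/\lambda}-ly$ is stationary at $y=t/l$, where $t=(z/l)^{1/(\lambda-1)}$. Its value there is $(\lambda-1)t$ and its second derivative is $(1/\lambda-1)t/y^2$. Stationary phase gives the stated terms, each with an error $\lesssim N^{1/2}T^{-3/2}$.
\end{proof}

The saving in Theorem \ref{Tprimes} comes from the next two lemmas. They are proved in Sections \ref{Sbil} and \ref{Sfar}.

\begin{lemma}\label{Lbil}
Fix $0<\eps<1$, and put $J=\lceil2/\eps\rceil+1$ and $\delta_0=2^{-J-1}\eps$. Let $1\le M,N\le T^{1-\eps}$. Let $a(x,y)$ be an amplitude and let $g(x,y)$ be real and tame near $\supp a$. Write $\D=g_{xy}^{-1}\partial_y$, and suppose that on $\supp a$
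\begin{equation}\label{nondeg}
|g_{xy}|\gtrsim1,\qquad|\D^jy|\gtrsim1\quad(2\le j\le J).
\end{equation}
Then for all complex sequences $\alpha,\alpha'$,
\[
\sum_{m,n}\alpha_m\alpha'_n\,a\Big(\frac mM,\frac nN\Big)e\Big(Tg\Big(\frac mM,\frac nN\Big)\Big)\lesssim T^{1/2-\delta_0}\|\alpha\|\,\|\alpha'\|.
\]
\end{lemma}

The operator $\D$ is differentiation with respect to $g_x$ at fixed $x$. Hence \eqref{nondeg} holds for $g=cx^py^q$ on $x,y\asymp1$, provided that $|c|\asymp1$, that $p,q$ are fixed and nonzero, and that $1/q$ is not a positive integer.

\begin{lemma}\label{Lfar}
Fix $0<\eps<1$ and a non-integer $\kappa>1$, and put $b=1/(\kappa-1)$. Let $1\le M\le T^{1-\eps}$, $1\le N\lesssim T^{1/2}$ and $\Omega\approx T$. For $\|\alpha\|\le1$ and $z>0$ set
\[
v(z)=\sum_{m\asymp M}\alpha_m\,e\big(\Omega(m/M)^bz^{-b}\big).
\]
Let $U$ be an amplitude on $\RR^2$, on whose support both coordinates are positive and $\gtrsim1$. Then
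\[
\Sigma=\sum_{l,n\ge1}U\Big(\frac ln,\frac nN\Big)v\Big(\frac ln\Big)
\]
cannot satisfy $|\Sigma|\gtrsim NT^{1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Tprimes}]
Suppose that no $\delta$ is admissible. Then the sum is at least $(XT)^{1/2}X^{-o(1)}$ in modulus along a sequence with $X\to\infty$, and the trivial bound forces $T\le X^2$. Fix $\eps>0$ such that $X^{3/5}\le T^{1-2\eps}$. Put $C=(T/\kappa)^\kappa/X$, so that the exponential is $E_\kappa(Cn)$.

Heath-Brown's identity \cite{HB} states that, for $n\le2X$,
\[
\Lambda=\sum_{j=1}^5(-1)^{j-1}\binom5j\,\mu_0^{*j}*\log*\,1^{*(j-1)},
\]
where $\mu_0$ is the M\"obius function restricted to $[1,(2X)^{1/5}]$. Insert a smooth dyadic partition in each variable and use partial summation. We obtain a real function $f=f_1*\cdots*f_k$ with $k\le10$, and a new $X'\le 2X$, such that
\begin{equation}\label{large}
\Big|\sum_{X<n\le X'}f(n)n^{-1/2}E_\kappa(Cn)\Big|\gtrsim T^{1/2}.
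\end{equation}
Here $f_i\lesssim1$ is supported in $[N_i/2,2N_i]$, we have $N_1\ge\cdots\ge N_k\ge1$, and $\prod N_i\asymp X$. We may assume that $\log N_i/\log X$ tends to a limit $e_i$. If $e_i>1/5$, then $f_i(n)=w_i(n/N_i)$ for an amplitude $w_i$, and we call $f_i$ smooth.

One of the following cases occurs.
\begin{enumerate}
\item[(i)] Some subsum of the $e_i$ lies in $[2/5,3/5]$.
\item[(ii)] $e_1>3/5$.
\item[(iii)] $1/5<e_2\le e_1<2/5$ and $e_1+e_2>3/5$.
\end{enumerate}
Indeed, suppose (i) fails, and let $j$ be least with $e_1+\cdots+e_j>3/5$. Then $e_1+\cdots+e_{j-1}<2/5$. Hence $e_j>1/5$, and so $j\le2$.

\medskip
\emph{Smoothing.}
In each case $F(t)=\sum f(n)n^{-1/2-it}$ factors as $F_1(t)F_2(t)$, where $F_1$ has length at most $T^{1-\eps}$ and $\int_{t\asymp T}|F_2|^2\lesssim T$. In case (i) this follows from the mean value theorem for Dirichlet polynomials. In cases (ii) and (iii), $F_2$ consists of the one or two largest factors. These are smooth, and the bound follows by Mellin inversion from the second or fourth moment of $\zeta$ \cite[Chapter VII]{Ti}.

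By Cauchy's inequality and the mean value theorem for $F_1$, the integral of $|F|$ over an interval of length $O(\Delta T)$ at height $\asymp T$ is $\lesssim T(\Delta^{1/2}+T^{-\eps/2})$. Lemma \ref{Lint}, \eqref{Rsum} and partial summation then give
\[
\sum_{n\in I}f(n)n^{-1/2}E_\kappa(Cn)\lesssim T^{1/2}\big(\Delta^{1/2}+T^{-\eps/2}\big),
\]
uniformly in $\Delta$ and in intervals $I\subset[X/2,3X]$ of length at most $\Delta X$. Choosing $\Delta\gtrsim1$ small enough, we may therefore smooth the two endpoints in \eqref{large}. Thus there is an amplitude $\Phi$ supported in $[1/2,3]$ such that
\begin{equation}\label{large2}
\E=\sum_nf(n)n^{-1/2}\Phi(n/X)E_\kappa(Cn)\quad\text{satisfies}\quad|\E|\gtrsim T^{1/2}.
\end{equation}
We contradict this in each case. By the divisor bound, any convolution of some of the $f_i$, divided by $\sqrt n$, has norm $\lesssim1$.

\medskip
\emph{Case} (i). The sum $\E$ is a bilinear form with $M,N\le T^{1-\eps}$ and $g=c(xy)^{1/\kappa}$. Since $\kappa$ is not an integer, Lemma \ref{Lbil} contradicts \eqref{large2}.

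\medskip
\emph{Case} (ii). Apply Lemma \ref{LB} to the first variable and estimate trivially. This gives $\E\lesssim(X/N_1)^{1/2}(T/N_1)^{1/2}\le T^{1/2}X^{-1/10}$.

\medskip
\emph{Case} (iii). Put $M=N_3\cdots N_k\le T^{1-\eps}$ and $\alpha_m=(f_3*\cdots*f_k)(m)/\sqrt m$. We may assume that $\log(N_1N_2)/\log T$ tends to a limit $\sigma$. If $\sigma<1$, we argue as in case (i), with a smaller $\eps$. Otherwise put $L_i=T/N_i$ and apply Lemma \ref{LB} to the first variable. We find that
\begin{equation}\label{once}
\E=\sum_m\alpha_m\sum_{l,n}\frac1{\sqrt{ln}}\,U_1\Big(\frac mM,\frac l{L_1},\frac n{N_2}\Big)E_{\kappa-1}\Big(\frac{Cmn}l\Big)+O(T^{o(1)}),
\end{equation}
where $U_1$ is an amplitude supported in a fixed compact subset of $(0,\infty)^3$. On this support $Cmn/l\asymp T^{\kappa-1}$.

Suppose that $\sigma>1$. A second application of Lemma \ref{LB}, with $\lambda=\kappa-1$, gives
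\[
\E=\sum_m\alpha_m\sum_{l_1,l_2}\frac1{\sqrt{l_1l_2}}\,U_2\Big(\frac mM,\frac{l_1}{L_1},\frac{l_2}{L_2}\Big)E_{\kappa-2}\Big(\frac{Cm}{l_1l_2}\Big)+O(T^{o(1)}),
\]
with $U_2$ of the same nature. Separate the variables in $U_2$ by Fourier inversion, and treat $l_1l_2$ as one variable. Its length is $T^{2-\sigma+o(1)}$, and the phase is $g=c(y/x)^{1/(2-\kappa)}$. Since $2-\sigma<1$ and $2-\kappa\notin\ZZ$, Lemma \ref{Lbil} contradicts \eqref{large2}.

Finally suppose that $\sigma=1$. Then $L_1\approx N_2\lesssim T^{1/2}$ and $CM\approx T^{\kappa-1}$. Remove the first variable from $U_1$ by Fourier inversion, absorbing the resulting character into $\alpha_m$. The main term of \eqref{once} is then $\lesssim|\Sigma|/N_2$ for a sum $\Sigma$ as in Lemma \ref{Lfar}, with $N=N_2$ and $\Omega=(\kappa-1)(CM)^{b}\approx T$. So \eqref{large2} contradicts that lemma.
\end{proof}

\section{\textbf{Proof of Lemma \ref{Lbil}}}\label{Sbil}

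Put $K=\lfloor T^{\eps/2}\rfloor$, and keep $M$ as in the lemma. We consider matrices
\begin{equation}\label{A}
A(m,n)=a(x,w)\,e\big(Yg(x,w)\big),\qquad x=\frac mM,\quad w=\frac{n-\iota m}H,
\end{equation}
where $\iota\in\{0,1\}$, $a$ is an amplitude, and $g$ is real and tame near $\supp a$. Define
\[
(Q,\xi)=(Y/M,\;g_x)\ \text{ if }\iota=0,\qquad(Q,\xi)=(Y/H,\;-g_w)\ \text{ if }\iota=1,
\]
and $\D=\xi_w^{-1}\partial_w$. We always require
\[
K\le Y\le T,\qquad Q\ge T^\eps,\qquad Y/H\ge T^\eps,
\]
and for $\iota=1$ we also require $H\le MT^{-\eps/2}$. Say that $A$ has \emph{order} $j$ if $|\xi_w|\gtrsim1$ and $|\D^iw|\gtrsim1$ for $2\le i\le j$ on $\supp a$. Put $\nu(A)=\|A\|^2/Y$. The matrix in the lemma has $\iota=0$, $Y=T$, $H=N$ and order $J$.

We claim that if $A$ has order $j\ge2$ and $H\ge K$, then there is a matrix $A^*$ of order $j-1$ with $\iota^*=1$ such that
\begin{equation}\label{step}
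H^*\le HT^{-\eps/2},\qquad\nu(A)\lesssim K^{-1}+\nu(A^*)^{1/2}.
\end{equation}
In proving this we may suppose that $a$ is supported in a square on which the hypotheses on $g$ hold.

\medskip
\emph{Removing the sum over $n$.}
For $\|\alpha\|=1$ and real $y$, let $G(y)=\sum_m\alpha_mA(m,y)$. Gallagher's inequality \cite{Ga} gives
\[
|G(n)|^2\ll\frac YH\int_{|y-n|\le H/2Y}\Big(|G(y)|^2+\Big|\frac HYG'(y)\Big|^2\Big)dy .
\]
The function $HG'/Y$ has the same form as $G$, with the amplitude $2\pi ig_wa+a_w/Y$. The Fej\'er kernel $\sum_{|k|<K}(1-|k|/K)e(ky)$ is nonnegative, and it is $\gg K$ within $1/2K$ of an integer. Since $H/Y\le1/K$, it follows that for one of the two amplitudes
\begin{equation}\label{fejer}
\nu(A)\ll\frac1{HK}\sum_{0\le k<K}\|B_k\|,\qquad
B_k(m,m')=\int A(m,y)\overline{A(m',y)}e(ky)\,dy .
\end{equation}
We denote that amplitude again by $a$.

Write $m'=m+l$ and $s=lQ/Y$. Put $\mathbf e=(1,0)$ if $\iota=0$ and $\mathbf e=(H/M,-1)$ if $\iota=1$. Replacing $m$ by $m'$ moves $(x,w)$ to $(x,w)+s\mathbf e$. Hence it increases $g$ by $s\tilde\xi$, where
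\[
\tilde\xi(x,w,s)=\int_0^1(\mathbf e\cdot\nabla g)\big((x,w)+\tau s\mathbf e\big)\,d\tau .
\]
As $\xi_w$ has constant sign on the square, and $H/M\le T^{-\eps/2}$ when $\iota=1$, we have $|\tilde\xi_w|\gtrsim1$. Since $e(k\iota m)=1$,
\begin{equation}\label{Bk}
B_k(m,m')=H\int a(x,w)\,\overline{a((x,w)+s\mathbf e)}\;e\big(kHw-lQ\tilde\xi\big)\,dw .
\end{equation}
For $k=0$ and $l\ne0$, integration by parts shows that this is negligible, because $Q\ge T^\eps$. There are only $\lesssim T$ relevant values of $m$. Therefore $\|B_0\|\lesssim H$, which accounts for the term $K^{-1}$ in \eqref{step}.

\medskip
\emph{The new matrix.}
Let $k\in[1,K)$ maximize $\|B_k\|$, and put
\[
Y^*=kH,\qquad H^*=Y^*/Q,\qquad v=l/H^* .
\]
Then $K\le Y^*\le YT^{-\eps/2}$, $Y^*/H^*=Q$, and $H^*\le T^{-\eps/2}\min(H,M)$. Also $s=vY^*/Y$, and the phase in \eqref{Bk} is $Y^*\phi$ with
\[
\phi(x,v,w)=w-v\,\tilde\xi(x,w,vY^*/Y).
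\]
For a suitable $V\lesssim1$, integration by parts shows that \eqref{Bk} is negligible unless $V^{-1}\le|v|\le V$. We insert a smooth cutoff to a slightly larger range of $v$.

Let $O^*$ denote $T^{-\eps/2}$ times a tame function. In the remaining range $\tilde\xi=\xi+O^*$. Since $\D^2w=-\xi_{ww}/\xi_w^3$, we get $|\phi_{ww}|\gtrsim1$. By Lemma \ref{Lsp}, up to a negligible error $B_k$ is a sum of $\lesssim1$ matrices $H(Y^*)^{-1/2}A^*$, where
\[
A^*(m,m')=a^*(x,v)\,e\big(Y^*g^*(x,v)\big),\qquad g^*(x,v)=\phi(x,v,w(x,v)).
\]
As $v=(m'-m)/H^*$, each $A^*$ has the form \eqref{A} with $\iota^*=1$. Taking the one of largest norm in \eqref{fejer} gives \eqref{step}.

It remains to find the order of $A^*$. The equation $\phi_w=0$ gives
\[
v=(\D w)(x,w(x,v))+O^*,\qquad \xi^*=-g^*_v=\xi(x,w(x,v))+O^* .
\]
Differentiating the first relation in $v$ shows that $|w_v|\approx1$. The second then gives $\xi^*_v=\xi_ww_v+O^*$, so that $|\xi^*_v|\gtrsim1$. Thus for every tame $F$, the operator $\D^*=(\xi^*_v)^{-1}\partial_v$ sends $F(x,w(x,v))+O^*$ to $(\D F)(x,w(x,v))+O^*$. By induction
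\[
(\D^*)^iv=(\D^{i+1}w)(x,w(x,v))+O^* .
\]
Hence $A^*$ has order $j-1$, and the claim is proved.

\medskip
\emph{Iteration.}
If $N<K$, the original matrix trivially has $\nu\lesssim MN/T\le K^{-1}$. Otherwise apply \eqref{step} until $H<K$. This takes at most $\lceil2/\eps\rceil=J-1$ steps, so the order is at least $2$ whenever a step is taken. The last matrix has $\iota=1$, and so it has $\lesssim1+H$ nonzero entries in each row and column. For this matrix
\[
\nu\lesssim\frac{(1+H)^2}Y\ll\frac1Y+\frac HQ\ll\frac1K .
\]
Going back through the steps, the original matrix satisfies $\nu\lesssim K^{-2^{1-J}}$. This is the assertion of the lemma. \qed

\section{\textbf{Proof of Lemma \ref{Lfar}}}\label{Sfar}

Suppose that $|\Sigma|\gtrsim NT^{1/2}$. Choose $L$ with $\log T\le L\lesssim1$ such that $U$ is supported in $[1/L,L]^2$, its derivatives of order at most $2$ are bounded by $L$, and
\begin{equation}\label{L}
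L^{-1}\le\Omega/T\le L,\qquad N^2\le LT,\qquad|\Sigma|\ge NT^{1/2}/L .
\end{equation}
Let $R$ be a large fixed power of $L$. The exponents in the factors $L^{O(1)}$ below do not depend on this power.

We use two mean value estimates. In the variable $u=z^{-b}$, the frequencies of $v$ are separated by $\gg\Omega/M$. Hence for every interval $I\subset[1/L,L]$,
\begin{equation}\label{mv}
\int_I|v(z)|^2dz\le L^{O(1)}\big(|I|+T^{-\eps}\big).
\end{equation}
Next, for smooth $V$ supported in $[-L,L]$,
\begin{equation}\label{sample}
\sum_{1\le n\le3LN}\ \sum_{l\in\ZZ}|V(l/n)|\le L^{O(1)}NT^{1/2}\big(\|V\|_2+\|V'/T\|_2\big).
\end{equation}
To see this, fix $d=(l,n)$. The corresponding fractions are separated by at least $1/(9L^3T)$, and there are $O(L^3N^2/d^2)$ of them. Apply the inequalities of Cauchy and Gallagher, and sum over $d$.

\medskip
\emph{Averaging over changes of variable.}
Fix a smooth $\psi\ge0$ supported in $[1,3]$ with $\sum_k\psi(x-k)=1$. Let $\PP$ be the set of primes in $[R,2R]$, so that $|\PP|\ge R^{1/2}$. We insert into $\Sigma$ the identity
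\[
1=\frac1{|\PP|}\sum_{p\in\PP}\sum_{k\in\ZZ}\psi(pz-k),\qquad z=l/n .
\]
The terms with $p\mid k$ add up to a function $\psi_0(z)$ with $\psi_0\le1$ and $\psi_0'\ll R$, supported within $3/R$ of the integers. Use $|U(z,n/N)|\le\int|U_y(z,y)|\,dy$ and apply \eqref{sample} and \eqref{mv} to $\psi_0U_yv$. Here and below we use the fact that $v'(z)/T$ is $(\Omega/T)z^{-b-1}$ times a sum like $v$, with coefficients of norm $O(1)$. We find that these terms contribute at most $L^{O(1)}NT^{1/2}R^{-1/2}$.

There are $O(|\PP|LR)$ remaining pairs $(p,k)$. For each choose
\[
g=\begin{pmatrix}p_0&-k_0\\p&-k\end{pmatrix}\in\mathrm{SL}_2(\ZZ),\qquad0\le p_0<p,
\]
and put $j_g(z)=pz-k$ and $I_g=\{z\in[1/L,L]:1\le j_g(z)\le3\}$. On $I_g$, the map $z\mapsto gz=p_0/p-1/(pj_g(z))$ has derivative in $[1/9,1]$ and takes values in $[-1,1]$. In the term indexed by $g$ substitute $(l',n')=(p_0l-k_0n,\,pl-kn)$. Then $l'/n'=gz$ and $n'=nj_g(z)$. The remaining part of $\Sigma$ becomes
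\[
\sum_{1\le n'\le3LN}\ \sum_{l'\in\ZZ}\ \frac1{|\PP|}\sum_gV_g\Big(\frac{l'}{n'},\frac{n'}N\Big),
\qquad
V_g(gz,y)=\psi(j_g(z))\,U\Big(z,\frac y{j_g(z)}\Big)v(z).
\]
Bound the inner average by the integral over $0\le y\le3L$ of the modulus of its $y$-derivative. For each $y$ apply \eqref{sample} to $V=|\PP|^{-1}\sum_g\partial_yV_g(\cdot,y)$. Both $V$ and $V'/T$ are sums of at most two functions of the form
\[
\widetilde V=\frac1{|\PP|}\sum_g(c_gv)\circ g^{-1}.
\]
Here $v$ may have new coefficients of norm $O(1)$, and $c_g$ is an amplitude supported in $I_g$ with $|c_g|\le L^{O(1)}$. We shall prove that
\begin{equation}\label{goal}
\|\widetilde V\|_2^2\le L^{O(1)}R^{-1/2}.
\end{equation}
This gives $|\Sigma|\le L^{O(1)}NT^{1/2}R^{-1/4}$, which contradicts \eqref{L} once $R$ is a large enough power of $L$.

Expand the square in \eqref{goal}. By \eqref{mv} each diagonal integral is at most $L^{O(1)}/R$, so the diagonal contributes at most $L^{O(1)}/|\PP|$. It therefore suffices to bound each off-diagonal integral by $R^{-3}$. For $g_1\ne g_2$ this integral is
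\begin{equation}\label{off}
\int c(z)\,v(z)\,\overline{v(hz)}\,dz,\qquad h=g_2^{-1}g_1=\begin{pmatrix}A&B\\C&D\end{pmatrix}\ne\pm I,
\end{equation}
where $c$ is an amplitude with $|c|\le L^{O(1)}$. The entries of $h$ are at most $R^{O(1)}$. On the support of $c$, which we may assume nonempty, we have $z,hz\in[1/L,L]$ and $Cz+D=j_{g_1}(z)/j_{g_2}(hz)\in[1/3,3]$.

\medskip
\emph{Removing degenerate points.}
Put $u=z^{-b}$ and $\varphi(u)=(hz)^{-b}$. Since $1+1/b=\kappa$,
\[
\Psi(u):=\varphi'(u)^{-1/b}=z^{-\kappa}(Az+B)^\kappa(Cz+D)^{\kappa-2}.
\]
Write $\ell_1=Az+B$ and $\ell_2=Cz+D$. From $\partial_u=-b^{-1}z^{b+1}\partial_z$ we obtain
\begin{equation}\label{Psi}
\Psi^{(j)}(u)=z^{jb-\kappa}\,\ell_1^{\kappa-j}\,\ell_2^{\kappa-2-j}\,P_j(z),
\end{equation}
where $P_0=1$ and
\[
-bP_{j+1}=\big((jb-\kappa)\ell_1\ell_2+(\kappa-j)Az\ell_2+(\kappa-2-j)Cz\ell_1\big)P_j+z\ell_1\ell_2P_j' .
\]
So $P_j$ is a real polynomial of degree at most $2j$, with coefficients $\lesssim1$.

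If $AB\ne0$, then at $z_0=-B/A$ the recursion reads $-bP_{j+1}(z_0)=(\kappa-j)z_0P_j(z_0)$. If $CD\ne0$, then at $z_0=-D/C$ it reads $bP_{j+1}(z_0)=(\kappa-2-j)z_0P_j(z_0)$. One of these cases occurs, for otherwise $h=\pm I$ or $hz=-1/z<0$. Let $J$ be as in Lemma \ref{Lbil}. As $\kappa$ is not an integer, we have found a point with
\[
|z_0|\le R^{O(1)},\qquad|P_j(z_0)|\ge R^{-O(1)}\quad(1\le j\le J).
\]
The set $\{z\in[0,L]:|P_j(z)|\le\tau\}$ is a union of $O(1)$ intervals. If it contains an interval of length $R^{-8}$, Lagrange interpolation on that interval gives $|P_j(z_0)|\le\tau R^{O(1)}$. Hence there is $\tau=R^{-O(1)}$ for which all these intervals, for $1\le j\le J$, are shorter than $R^{-8}$.

Fix a smooth $\omega$ with $0\le\omega\le1$, vanishing on $[-1/2,1/2]$ and equal to $1$ outside $[-1,1]$. Replace $c$ by $c\prod_{j=1}^J\omega(P_j/\tau)$, which is again an amplitude. By Cauchy's inequality and \eqref{mv}, this changes \eqref{off} by at most $L^{O(1)}R^{-4}\le R^{-3}/2$. On the new support, \eqref{Psi} gives
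\begin{equation}\label{Psilow}
|\Psi^{(j)}(u)|\gtrsim1\qquad(1\le j\le J).
\end{equation}

\medskip
\emph{The off-diagonal terms.}
Open the two sums in \eqref{off}. We obtain a bilinear form in $\alpha_m$ and $\overline{\alpha_{m'}}$. With $x=m/M$ and $y=m'/M$, its kernel is
\[
\int c_1(u)\,e\big(\Omega(x^bu-y^b\varphi(u))\big)\,du
\]
for an amplitude $c_1$, and we may insert a fixed smooth cutoff to $x,y\asymp1$. The case $j=1$ of \eqref{Psilow} gives $|\varphi''|\gtrsim1$. By Lemma \ref{Lsp}, up to a negligible error the kernel is a sum of $\lesssim1$ terms $T^{-1/2}a(x,y)e(Tg(x,y))$. The stationary point $u=u(x,y)$ satisfies
\[
y=x\Psi(u),\qquad g_x=\frac{b\,\Omega}Tx^{b-1}u .
\]
Consequently
\[
g_{xy}=\frac{b\,\Omega\,x^{b-2}}{T\,\Psi'(u)},\qquad\D^jy=x\,\Psi^{(j)}(u)\Big(\frac{b\,\Omega}Tx^{b-1}\Big)^{-j},
\]
and \eqref{nondeg} follows from \eqref{Psilow}. Lemma \ref{Lbil}, with both lengths equal to $M$, bounds the bilinear form by $T^{-\delta_0+o(1)}$. This is less than $R^{-3}/2$, since $R\lesssim1$. So \eqref{goal} holds, and the lemma follows. \qed

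\section{\textbf{Conditional result}}\label{Scond}

Under the Riemann Hypothesis, Theorem \ref{Tzeros} describes the position of the points $x_n$ relative to any fixed lattice. We put $\widehat f(\kappa)=\int f(x)e(-\kappa x)\,dx$.

\begin{theorem}\label{Tcond}
Assume the Riemann Hypothesis, and fix $q>0$ and $a\in\RR$. If $f$ is a Schwartz function with $\supp\widehat f\subset(-5/3,5/3)$, then
\[
\frac1{N(T)}\sum_{\gamma_n\le T}\ \sum_{j\in\ZZ}f(x_n-a-jq)=\frac1q\int_\RR f(x)\,dx+O\Big(\frac1{\log T}\Big).
\]
Moreover, for every interval $I$ of length at most $q$,
\[
\limsup_{T\to\infty}\bigg|\frac{\#\{n:\gamma_n\le T,\ x_n\in I+q\ZZ\}}{N(T)}-\frac{|I|}q\bigg|\le\frac1{\lceil5q/3\rceil}.
\]
\end{theorem}

\begin{proof}
By Poisson summation the inner sum is $q^{-1}\sum_k\widehat f(k/q)e(k(x_n-a)/q)$. Only $|k/q|<5/3$ occur, and by Theorem \ref{Tzeros} each $k\ne0$ contributes $O(T)$ after summation over $n$. This proves the first statement.

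For the second, let $d=\lceil5q/3\rceil-1$. Selberg's polynomials \cite[Chapter 1]{Mo2} majorize and minorize the indicator function of $I+q\ZZ$. They have mean values $|I|/q\pm1/(d+1)$ and frequencies $k/q$ with $|k|\le d$. Since $d/q<5/3$, Theorem \ref{Tzeros} applies to each nonzero frequency.
\end{proof}

\section{\textbf{Concluding remark}}\label{Sconc}

The number $5/3$ enters through the division into cases in the proof of Theorem \ref{Tprimes}. Lemma \ref{Lbil} treats a product of two factors of length $X^{1/2}=T^{\kappa/2}$ for every $\kappa\in(1,2)$. However, five smooth variables of length $X^{1/5}$ cannot be split more evenly than as $X^{2/5}\cdot X^{3/5}$, and $X^{3/5}\ge T$ once $\kappa\ge5/3$. Going further would require an analogue of Lemma \ref{Lfar} for three smooth variables. The argument by sequences also gives no numerical value for $\delta$.

Two further difficulties separate these results from the inequality $\mu_1<1/2$. At $\kappa=2$ even the balanced bilinear form has both lengths equal to $T$, so Lemma \ref{Lbil} does not apply. In addition, the Alternative Hypothesis allows the translate of $\frac12\ZZ$ to drift with the height, whereas $W_\kappa$ detects only a lattice that keeps its position. The present paper leaves both difficulties open.

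\end{document}
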